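\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ed}{\textup{EDT0L}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\cl}{cl}

\title{Primitive elements of free groups form an EDT0L language}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciobanu, Elder and Ferov showed that the primitive elements of the free group of rank two, written as reduced words, form an \ed\ language. In higher rank they obtained the weaker conclusion that this language is context-sensitive. The main result of this paper is that it is \ed\ in every rank, and that so is its complement. The same holds for bases, partial bases, generating tuples, independent tuples and tuples contained in a proper free factor. We also show that the automorphic orbit of every quadratic word is \ed, and we give applications.
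\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

An element of the rank $n$ free group $F_n$ is {\em primitive} if it belongs to a basis. Every primitive element is the image of a single letter under a product of elementary automorphisms, and an elementary automorphism is a substitution that replaces each letter by a word. This comes close to describing the primitive words by a grammar. What it leaves out is that the result of each substitution has to be freely reduced.

The languages that are generated by substitutions alone, with the order of the substitutions controlled by a finite automaton, are the {\em \ed\ languages}; see Definition~\ref{d:edt0l}. They are indexed, and hence context-sensitive. Unlike context-sensitive languages in general, they can be tested for intersection with a regular language. Much of their interest in group theory comes from the theorem of Ciobanu--Diekert--Elder \cite{cde} that the solution set of a system of equations in a free group is \ed.

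In \cite{cef}, Ciobanu--Elder--Ferov proved that the primitive words of $F_2$ form an \ed\ language. For $n\ge 3$ they proved that the primitive words form a context-sensitive language, and the problem of whether it is \ed\ was left open. We solve this problem, and we also treat the complementary language. The second statement is not a formal consequence of the first, because the class of \ed\ languages is not closed under complementation.

\begin{thm}\label{t:primitive}
For every $n$, the reduced words that represent primitive elements of $F_n$ form an \ed\ language. So do the reduced words that represent non-primitive elements.
\end{thm}

Theorem~\ref{t:primitive} is a special case of a statement about tuples. For a subgroup $H\le F_n$, let $\cl(H)$ be the smallest free factor of $F_n$ that contains $H$. The {\em type} of a $k$-tuple generating $H$ consists of the rank of $H$, the rank of $\cl(H)$, and the answer to the question of whether $H=\cl(H)$. For given $n$ and $k$ there are finitely many types. We say that a subset of $F_n^k$ is \ed\ if its elements, written as lists of reduced words, form an \ed\ language.

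\begin{thm}\label{t:types}
For all $n$ and $k$, the set of $k$-tuples in $F_n$ of any given type is \ed. In particular, each of the following sets is \ed\ and has \ed\ complement in $F_n^k$.
\begin{enumerate}
\item The tuples that extend to an ordered basis of $F_n$.
\item The tuples that generate $F_n$.
\item The tuples that generate a free factor.
\item The tuples that generate a subgroup of rank $k$.
\item The tuples that are contained in a proper free factor.
\end{enumerate}
\end{thm}

The first half of Theorem~\ref{t:primitive} also extends to other orbits of $\Aut(F_n)$. A tuple of words is {\em quadratic} if, for each basis element $x$, the total number of occurrences of $x$ and $x^{-1}$ in the tuple is at most two. Examples are $x_1$, $[x_1,x_2]\cdots[x_{2g-1},x_{2g}]$ and $x_1^2\cdots x_g^2$.

\begin{thm}\label{t:quadratic}
The $\Aut(F_n)$-orbit of every quadratic tuple is \ed.
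\end{thm}

All of our constructions are algorithmic. Recall that a subset of $F_n$ is {\em rational} if it is the image of a regular language. Finitely generated subgroups and submonoids are rational, as are their translates and products.

\begin{corollary}\label{c:decide}
There is an algorithm whose input is a list $P_1,\dots,P_k$ of rational subsets of $F_n$ together with a set of types, and which decides whether some tuple in $P_1\times\dots\times P_k$ has one of these types and whether every such tuple does.
\end{corollary}

\begin{proof}
By Benois' theorem \cite{benois}, the reduced words that represent elements of $P_i$ form a regular language that can be computed. Theorem~\ref{t:types} and Lemma~\ref{l:transducer} imply that the tuples of a given type in $P_1\times\dots\times P_k$ form a computable \ed\ language. We test this language for emptiness (Remark~\ref{r:basic}), once for each of the finitely many types.
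\end{proof}

\begin{remark}
Clifford--Goldstein \cite{cg} and Dicks \cite{dicks} gave algorithms that decide if a finitely generated subgroup contains a primitive element. Silva--Weil \cite{sw} studied the intersections of automorphic orbits with subgroups and rational subsets in rank two.
\end{remark}

Our proofs have a common plan. We generate a language, possibly containing unreduced words, all of whose members represent elements of the desired set. We then show that the reduced representative of each element of the set is generated without any cancellation. The unreduced words can be discarded at the end, since being reduced is a regular condition.

There are two sources of derivations without cancellation. The first is Whitehead's cut vertex lemma \cite{whitehead}. A Whitehead automorphism associated to a cut vertex only deletes letters, so its inverse only inserts them, and an insertion is a substitution on the alphabet of pairs of adjacent letters. This is explained in Section~\ref{s:insert}, which contains the proof of Theorem~\ref{t:primitive}. The second source is Stallings folding \cite{stallings}. In Section~\ref{s:fold} we record a sequence of folds by substitutions on alphabets of bounded size. Theorems~\ref{t:types} and \ref{t:quadratic} are proved in Sections~\ref{s:types} and \ref{s:quadratic}.

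We include two further results.
\begin{itemize}
\item In Corollary~\ref{c:primitivity rank} we show that the elements whose primitivity rank, in the sense of Puder \cite{puder}, is at most $r$ form an \ed\ set.
\item In Proposition~\ref{p:lower} we show that for $n\ge2$ the language of primitive words is not multiple context-free. In particular, it is not context-free.
\end{itemize}

\begin{remark}
We do not prove that the orbit of an arbitrary word is \ed. Remark~\ref{r:limit} identifies the point at which the proof of Theorem~\ref{t:quadratic} needs its hypothesis.
\end{remark}

\section{Languages and graphs}\label{s:background}

\subsection{Words and strings}

Fix a basis $X$ of $F=F_n$. For $Y\subset X$, let $Y^\pm$ be the set of elements of $Y$ and their inverses, and let $F(Y)$ be the subgroup generated by $Y$. We write $\bar x$ for $x^{-1}$.

\begin{notn}
Let $\#$ be a new symbol, and set $\overline{\#}=\#$. The {\em string} of a tuple of words $(w_1,\dots,w_k)$ is
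$$\#w_1\#w_2\#\cdots\#w_k\#.$$
It {\em represents} the corresponding element of $F^k$, and it is {\em reduced} if each $w_i$ is freely reduced. For $S\subset F^k$, the set of reduced strings that represent elements of $S$ is denoted $\red(S)$. The set $S$ is {\em invariant} if it is preserved by the diagonal action of $\Aut(F)$. We also use strings for tuples of edge paths in a graph.
\end{notn}

We use the description of \ed\ languages by rational control; see \cite{asveld,cde} and, for general background, \cite{rs}.

\begin{definition}\label{d:edt0l}
An {\em \ed\ system} over a finite alphabet $\Sigma$ consists of a finite alphabet $C\supset\Sigma$, a start word $u\in C^*$, and a finite non-deterministic automaton whose transitions are labeled by endomorphisms of the free monoid $C^*$. These endomorphisms are called {\em tables}, and the automaton is called the {\em control}. The language of the system is the set of words in $\Sigma^*$ of the form $h_m\circ\dots\circ h_1(u)$, where $h_1,\dots,h_m$ are the successive labels of an accepting path. A language is \ed\ if it is the language of such a system. A set $S\subset F^k$ is \ed\ if $\red(S)$ is.
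\end{definition}

Whenever we define a table, letters that are not mentioned are understood to be fixed.

\begin{remark}\label{r:basic}
We use the following elementary facts.
\begin{enumerate}
\item Regular languages are \ed: use tables $c\mapsto xc$ and a last table that erases $c$. Finite unions of \ed\ languages are \ed: use a new start letter whose first table selects one of the systems.
\item Suppose that $L\subset\Sigma^*$ is \ed, that $D\supset\Sigma\cup\Delta$ is a finite alphabet, and that we are given an automaton labeled by endomorphisms of $D^*$. The words in $\Delta^*$ obtained from words of $L$ by applying accepted sequences of these endomorphisms form an \ed\ language. To see this, rename letters so that $C\cap D=\Sigma$ and run one control after the other. A letter of $C\setminus\Sigma$ that is left by the first control is never removed by the second.
\item Emptiness is decidable. The set of letters in $h(v)$ depends only on $h$ and on the set of letters in $v$, so emptiness is a reachability problem in a finite graph.
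\end{enumerate}
\end{remark}

A {\em sequential transducer} is a deterministic finite automaton that writes a word at each transition. It defines a map on the language that it accepts. The next lemma is well known; we include the short proof.

\begin{lemma}\label{l:transducer}
The image of an \ed\ language under a sequential transducer is \ed. In particular, the intersection of an \ed\ language with a regular language is \ed.
\end{lemma}

\begin{proof}
Take a system as in Definition~\ref{d:edt0l}. Let $Q$ be the set of states of the transducer and let $q_0$ be its initial state. An {\em assignment} $m$ is a right action of $C^*$ on $Q$, written $q\cdot_m v$. There are finitely many assignments. For $v=c_1\cdots c_j\in C^*$, define a word over $C\times Q$ by
$$[v]_{q,m}=(c_1,q)\,(c_2,q\cdot_m c_1)\cdots(c_j,q\cdot_m c_1\cdots c_{j-1}).$$

The new control has states $(p,m)$, where $p$ is a state of the old control and $m$ is an assignment, together with a new initial state and a new accepting state. Suppose that $p\to p'$ is a transition labeled $h$ and that $q\cdot_m c=q\cdot_{m'}h(c)$ for all $q$ and $c$. Then there is a transition $(p,m)\to(p',m')$ labeled by the table $(c,q)\mapsto[h(c)]_{q,m'}$. This table takes $[v]_{q,m}$ to $[h(v)]_{q,m'}$.

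A first transition replaces a new start letter by $[u]_{q_0,m}$ and leads to $(p,m)$. It is allowed when $p$ is initial and $q_0\cdot_m u$ is an accepting state of the transducer. A last transition leaves $(p,m)$ when $p$ is accepting and $m$ agrees on $\Sigma$ with the transition function of the transducer. It replaces each $(x,q)$ with $x\in\Sigma$ by the word that the transducer writes on reading $x$ in state $q$.

Every word over the output alphabet that is generated in this way is the image of a word of the given language. Conversely, a derivation of an accepted word lifts to the new system: choose the last assignment as required and define the earlier ones by composing with the tables.
\end{proof}

\subsection{Labeled graphs}\label{s:graphs}

We recall what we need from \cite{stallings}. All graphs in this subsection are finite, connected and equipped with a base vertex, and closed paths begin at the base vertex. A graph is {\em core} if each vertex other than the base vertex has valence at least two. Every graph deformation retracts to a unique core subgraph, which contains all reduced closed paths.

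A {\em $Y$-graph} is a graph $\Gamma$ whose oriented edges are labeled by elements of $Y^\pm$, with opposite orientations having inverse labels. The labeling induces a homomorphism $\pi_1(\Gamma)\to F(Y)$. The rose with one edge for each element of $Y$ is denoted $R_Y$. A {\em fold} identifies two distinct oriented edges that have the same initial vertex and the same label. It is surjective on $\pi_1$, and it is injective on $\pi_1$ exactly when the terminal vertices of the two edges are distinct.

A $Y$-graph that admits no fold is {\em immersed}. In this case reduced paths have reduced labels and $\pi_1(\Gamma)\to F(Y)$ is injective. Each finitely generated subgroup of $F(Y)$ is the image of the fundamental group of a unique immersed core $Y$-graph, its {\em Stallings graph}. The Stallings graph of $F(Y)$ is $R_Y$.

\begin{notn}\label{n:natural}
The {\em natural vertices} of a core graph $\Gamma$ are the base vertex and the vertices of valence at least three. They divide $\Gamma$ into {\em natural edges}, and $N(\Gamma)$ denotes the unlabeled graph with these vertices and edges. A reduced closed path in $\Gamma$ is a concatenation of natural edges, and so is also an edge path in $N(\Gamma)$.

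If $\Gamma$ has rank $r\ge1$ then $N(\Gamma)$ has at most $3r-1$ edges. Indeed, if it has $V$ vertices and $E$ edges then $2E\ge 3(V-1)+1$ and $V-1=E-r$.
\end{notn}

\section{Inserting letters}\label{s:insert}

In this section we show that an invariant set is \ed\ as soon as a certain regular part of it is; see Proposition~\ref{p:terminal suffices}.

\subsection{Insertions}

\begin{definition}
A {\em move} is a pair $(Z,a)$ where $a\in X^\pm$ and $Z\subset (X^\pm\cup\{\#\})\setminus\{a,\bar a\}$. Let $\chi$ be the characteristic function of $Z$. The {\em insertion} $\iota_{Z,a}$ modifies a string by writing
$$a^{\chi(y)-\chi(\bar x)}$$
between each pair $x,y$ of consecutive symbols. Thus it writes $a$, $\bar a$ or nothing. No reduction is performed.
\end{definition}

\begin{lemma}\label{l:sound}
For each move $(Z,a)$ there is $\Phi\in\Aut(F)$ with the following property. If a string $\sigma$, reduced or not, represents $w\in F^k$ then $\iota_{Z,a}(\sigma)$ represents $\Phi(w)$.
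\end{lemma}

\begin{proof}
The formula $\Theta(x)=a^{\chi(x)}xa^{-\chi(\bar x)}$, for $x\in X^\pm$, defines an endomorphism of $F$ that fixes $a$. It is an automorphism, with inverse obtained by replacing $a$ with $\bar a$. The insertion replaces each word $w_i$ by a word that represents $a^{-\chi(\#)}\Theta(w_i)a^{\chi(\#)}$.
\end{proof}

\begin{ex}
Let $X=\{x,y,z\}$, $a=x$ and $Z=\{\bar y,z\}$. Then $\Theta(y)=y\bar x$ and $\Theta(z)=xz$. Substituting in $yzy$ letter by letter gives the unreduced word $y\bar xxzy\bar x$. The insertion takes $\#yzy\#$ directly to $\#yzy\bar x\#$.
\end{ex}

\begin{definition}
The {\em Whitehead graph} $W(\sigma)$ of a reduced string $\sigma$ has vertex set $X^\pm\cup\{\#\}$, and has an edge $\{\bar x,y\}$ whenever $xy$ is a subword of $\sigma$ of length two. A move $(Z,a)$ {\em fits} $\sigma$ if at least one edge of $W(\sigma)$ has exactly one endpoint in $Z$, and if for every such edge the other endpoint is $\bar a$. A reduced string is {\em terminal} if no move fits it.
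\end{definition}

Whether a string is terminal depends only on its set of subwords of length two. The terminal strings of $k$-tuples therefore form a regular language.

The fact that Whitehead's reduction at a cut vertex only deletes letters has been used before; see in particular Ascari \cite{ascari}. The next lemma states it in the form that we need.

\begin{lemma}\label{l:delete}
If $(Z,a)$ fits a reduced string $\sigma$ then $\sigma=\iota_{Z,a}(\sigma')$ for some shorter reduced string $\sigma'$.
\end{lemma}

\begin{proof}
Obtain $\sigma'$ from $\sigma$ by simultaneously deleting
\begin{itemize}
\item each $a$ that is followed by a symbol $y\in Z$, and
\item each $\bar a$ that is preceded by a symbol $x$ with $\bar x\in Z$.
\end{itemize}
Since some edge joins $Z$ to $\bar a$, at least one letter is deleted. Since $a,\bar a\notin Z$, the symbol after a deleted $a$ survives, and so does the symbol before a deleted $\bar a$. As $\sigma$ does not contain $\bar aa$, the word deleted between consecutive symbols $x,y$ of $\sigma'$ is empty, $a$ or $\bar a$. We check that it is $a^{\chi(y)-\chi(\bar x)}$.

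Suppose that it is empty, so that $\{\bar x,y\}$ is an edge of $W(\sigma)$. If $y\in Z$ and $\bar x\notin Z$ then $x=a$, and $x$ would have been deleted. If $\bar x\in Z$ and $y\notin Z$ then $y=\bar a$, and $y$ would have been deleted. Thus $\chi(y)=\chi(\bar x)$.

If it is $a$ then $y\in Z$. Moreover $\{\bar x,a\}$ is an edge, and no edge joins $Z$ to $a$, so $\bar x\notin Z$. If it is $\bar a$ then $\bar x\in Z$ and $\{a,y\}$ is an edge, so $y\notin Z$.

This proves that $\sigma=\iota_{Z,a}(\sigma')$. An insertion writes nothing between $x$ and $\bar x$. Since $\sigma$ is reduced, so is $\sigma'$.
\end{proof}

\begin{prop}\label{p:terminal suffices}
Suppose that $S\subset F^k$ is invariant and that $L_0\subset\red(S)$ is an \ed\ language that contains every terminal string in $\red(S)$. Then $S$ is \ed.
\end{prop}

\begin{proof}
Let $L$ be the set of strings obtained from elements of $L_0$ by finitely many insertions. By Lemma~\ref{l:sound}, each string in $L$ represents an element of $S$. By Lemmas~\ref{l:sound} and \ref{l:delete} and induction on length, $\red(S)\subset L$. Thus $\red(S)$ is the set of reduced strings in $L$, and by Lemma~\ref{l:transducer} it suffices to show that $L$ is \ed.

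Encode a string $x_0x_1\cdots x_m$ as the word
$$(x_0,x_1)(x_1,x_2)\cdots(x_{m-1},x_m)$$
over the alphabet of pairs of symbols. The encoding is performed by a sequential transducer, so the encoding of $L_0$ is \ed. On encoded strings, $\iota_{Z,a}$ is a table: it fixes $(x,y)$ if nothing is written between $x$ and $y$, and it takes $(x,y)$ to $(x,c)(c,y)$ if the letter $c$ is written. By Remark~\ref{r:basic}(2), applied with a control that allows every sequence of these tables, the encoding of $L$ is \ed. Decoding is again performed by a sequential transducer.
\end{proof}

\subsection{Terminal strings}

The next lemma is a version of Whitehead's cut vertex lemma \cite{whitehead}; see also \cite{dicks}. Because of the special role of $\#$, we give a proof. The idea of examining the last fold is taken from Heusener--Weidmann \cite{hw}.

\begin{lemma}\label{l:whitehead}
Suppose that $\sigma$ is the string of $(w_1,\dots,w_k)$ and is terminal. Let $H=\langle w_1,\dots,w_k\rangle$, and let $Y$ be the set of $x\in X$ such that $x$ or $\bar x$ occurs in $\sigma$. Then $\cl(H)=F(Y)$.
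\end{lemma}

\begin{proof}
We may assume that $Y\ne\emptyset$. Let $W$ be the subgraph of $W(\sigma)$ spanned by $Y^\pm\cup\{\#\}$. It contains every edge of $W(\sigma)$. Since $\sigma$ is reduced, each vertex in $Y^\pm$ is joined to some other vertex.

\medskip
\noindent{\bf Step 1:} The graph $W\setminus\{c\}$ is connected for each $c\in Y^\pm$.

Suppose first that $W$ has a component $U$ that does not contain $\#$. If $U$ were closed under inversion, then some letter of $U$ would occur in $\sigma$, and every occurrence of a letter of $U$ would be followed by another letter of $U$. This is impossible because $\sigma$ ends with $\#$. Choose $b\in U$ with $\bar b\notin U$. Then $(U\setminus\{b\},\bar b)$ fits $\sigma$, a contradiction. Thus $W$ is connected.

If $W\setminus\{c\}$ is not connected, let $Z$ be a component that does not contain $\bar c$. Then $(Z,\bar c)$ fits $\sigma$, which is again a contradiction.

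\medskip
\noindent{\bf Step 2:} $H$ is not contained in a proper free factor $K$ of $F(Y)$.

Suppose that it is. At the base vertex of the Stallings graph of $K$, attach loops labeled by the reduced words in a basis of a complement of $K$. We get a $Y$-graph $\Gamma_0$ for which $\pi_1(\Gamma_0)\to F(Y)$ is an isomorphism and in which each $w_i$ labels a closed path. Every edge of $\Gamma_0$ is crossed by a closed path with reduced label. This property is preserved by folds and implies that the graph is core. There is therefore a sequence of folds from $\Gamma_0$ to $R_Y$, through core graphs, each of which is an isomorphism on $\pi_1$.

The sequence is not empty, for otherwise the Stallings graph of $K$ would be a proper subgraph of $R_Y$, contrary to the definition of $Y$. Let $\Gamma\to R_Y$ be the last fold. Then $\Gamma$ has two vertices $p$ and $q$, and the folded edges are a loop at $p$ and an edge from $p$ to $q$. Let $c$ be their label. For each $y\in Y^\pm\setminus\{\bar c\}$, all edges labeled $y$ begin at the same vertex. Place $y$ at this vertex, and place $\#$ at the base vertex.

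The letter $c$ is placed at $p$. Some symbol is placed at $q$, because $q$ is the base vertex or has valence at least two, and only one edge labeled $\bar c$ begins at $q$. Since each $w_i$ labels a closed path in $\Gamma$, the endpoints of an edge of $W\setminus\{\bar c\}$ are placed at the same vertex. Thus $W\setminus\{\bar c\}$ is not connected, contrary to Step 1.

\medskip
Since $F(Y)$ is a free factor of $F$ that contains $H$, the subgroup $\cl(H)$ is a free factor of $F(Y)$. Step 2 completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:primitive}}

The sets of primitive and of non-primitive elements are invariant. Suppose that $\#w\#$ is terminal. If $w$ is primitive then $\langle w\rangle=\cl(\langle w\rangle)=F(Y)$ by Lemma~\ref{l:whitehead}, and so $w$ is a single letter. Conversely, single letters are primitive.

We may therefore apply Proposition~\ref{p:terminal suffices} to the primitive elements with
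$$L_0=\{\#x\#\mid x\in X^\pm\},$$
and to the non-primitive elements with $L_0$ equal to the set of terminal strings $\#w\#$ in which $w$ does not have length one. Both languages are regular. A final table erases $\#$. \qed

\section{Folding}\label{s:fold}

In this section we turn sequences of folds into derivations. The graphs in such a sequence may be arbitrarily large, but the number of their natural edges is bounded. The resulting control is of the same kind as the folding automata used in train track theory; see for example \cite{hs}.

\begin{definition}\label{d:folding control}
Fix a finite set $Y$ and an integer $\rho\ge\max\{1,|Y|\}$. The states of the {\em folding control} are representatives of the isomorphism classes of based connected graphs with at most $3\rho$ edges. We choose $R_Y$ to be one of them, and we identify its oriented edges with $Y^\pm$. It is the only accepting state. The alphabet consists of $\#$ and the oriented edges of all the states.

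There is a transition from $N$ to $N'$ for each map $N\to N'$ that
\begin{itemize}
\item takes the base vertex to the base vertex and vertices to vertices,
\item takes each edge to an edge path, possibly trivial or unreduced, of length at most $6\rho$, and
\item is surjective on $\pi_1$.
\end{itemize}
Its table replaces each oriented edge of $N$ by its image path. There are finitely many transitions, and they can be listed because surjectivity can be checked by folding.

For a state $N$ and a tuple $\gamma$ of closed edge paths in $N$, let $L(N,\gamma)$ be the set of reduced strings over $Y^\pm\cup\{\#\}$ that are generated when the initial state is $N$ and the start word is the string of $\gamma$.
\end{definition}

\begin{lemma}\label{l:fold}
With notation as in Definition~\ref{d:folding control}:
\begin{enumerate}
\item $L(N,\gamma)$ is \ed. Each of its strings represents the image of $\gamma$ under a surjection $\pi_1(N)\to F(Y)$.
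\item Suppose that $\Gamma$ is a core $Y$-graph of rank at most $\rho$ and that $\pi_1(\Gamma)\to F(Y)$ is surjective. If $\gamma$ is a tuple of closed paths in $\Gamma$ whose labels are reduced, then the string of these labels belongs to $L(N(\Gamma),\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): This is immediate from the definition and Lemma~\ref{l:transducer}.

(2): A path with reduced label is reduced, so $\gamma$ is a tuple of edge paths in $N(\Gamma)$. By Notation~\ref{n:natural}, we may identify $N(\Gamma)$ with a state. The choice of identification does not matter, because isomorphisms are transitions.

We induct on the number of edges of $\Gamma$. If $\Gamma$ is immersed then $\Gamma=R_Y$ and there is nothing to prove. Otherwise, perform a fold and retract to the core subgraph. This gives a map $f:\Gamma\to\Gamma'$ that is surjective on $\pi_1$. The folded paths have reduced labels, so they are not affected by the retraction. Thus $\gamma'=f(\gamma)$ has the same labels as $\gamma$. By induction it suffices to find a transition from $N(\Gamma)$ to $N(\Gamma')$ whose table takes the string of $\gamma$ to the string of $\gamma'$.

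Mark one edge of $\Gamma'$ in each natural edge. The unmarked edges, together with all the vertices, form a forest, each of whose components contains exactly one natural vertex. Collapsing these components defines a homotopy equivalence $\kappa:\Gamma'\to N(\Gamma')$. It takes the path along a natural edge to the corresponding single edge of $N(\Gamma')$.

Regard $\kappa\circ f$ as a map $N(\Gamma)\to N(\Gamma')$. It is surjective on $\pi_1$, and it takes a natural edge $E$ to the list of marked edges that are crossed by $f(E)$. There are at most $3\rho$ marked edges, and each is the image of at most two edges of $\Gamma$. The list therefore has length at most $6\rho$, and $\kappa\circ f$ is a transition.

Its table takes each path in $\gamma$ to the list of marked edges crossed by the corresponding path in $\gamma'$. That path is a concatenation of natural edges, so this list is precisely its expression as an edge path in $N(\Gamma')$.
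\end{proof}

\begin{corollary}\label{c:generate}
The set of $k$-tuples that generate $F(Y)$ is \ed.
\end{corollary}

\begin{proof}
Choose $\rho\ge\max\{k,|Y|\}$. For $J\subset\{1,\dots,k\}$, let $N_J$ be the rose with edges indexed by $J$. Let $\gamma_J$ be the $k$-tuple whose $j^{th}$ path is the $j^{th}$ edge if $j\in J$ and is trivial otherwise. Since $\gamma_J$ generates $\pi_1(N_J)$, each string in $L(N_J,\gamma_J)$ represents a generating tuple.

Conversely, suppose that the reduced words $w_1,\dots,w_k$ generate $F(Y)$, and let $J$ index the non-empty ones. Apply Lemma~\ref{l:fold}(2) to the wedge of loops labeled by these words. It shows that the string of $(w_1,\dots,w_k)$ belongs to $L(N_J,\gamma_J)$. The desired language is therefore $\bigcup_J L(N_J,\gamma_J)$.
\end{proof}

\section{Injective homomorphisms}\label{s:inject}

In this section we show that invariant \ed\ sets can be pushed forward from one free group to another.

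\begin{prop}\label{p:push}
Suppose that $r\ge1$ and that $S\subset F_r^k$ is $\Aut(F_r)$-invariant and \ed. Then
$$\{h(w)\mid w\in S\text{ and }h:F_r\to F(Y)\text{ is an injective homomorphism}\}$$
is \ed. The same is true if $h$ is required to be injective and not surjective.
\end{prop}

\begin{proof}
Up to isomorphism there are finitely many graphs $N=N(\Gamma)$ with $\Gamma$ a core graph of rank $r$. For each of them choose a maximal tree, and identify $\pi_1(N)$ with $F_r$ by matching the edges outside the tree with the basis elements.

A {\em labeling} $\lambda$ of $N$ assigns a non-empty reduced word over $Y^\pm$ to each oriented edge. We require that $\lambda(\bar E)$ be the inverse of $\lambda(E)$, and that the labels of distinct oriented edges with the same initial vertex begin with distinct letters. After subdivision, a labeling makes $N$ into an immersed core $Y$-graph. It therefore induces an injection $\lambda_*:F_r\to F(Y)$, and it takes reduced paths to reduced words. The map $\lambda_*$ is surjective exactly when $N$ is a rose with $|Y|$ edges and every label has length one.

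Suppose that $h:F_r\to F(Y)$ is injective. The Stallings graph of $h(F_r)$ provides $N$ and $\lambda$ such that $\lambda_*$ and $h$ have the same image. Then $\lambda_*^{-1}h\in\Aut(F_r)$, and so $h(S)=\lambda_*(S)$. It therefore suffices to fix $N$ and to generate $\bigcup_\lambda\red(\lambda_*(S))$.

Let $L_N$ be the set of strings of tuples of reduced closed paths in $N$ that represent elements of $S$. It is the image of $\red(S)$ under the following sequential transducer, whose states are the vertices of $N$ and which starts at the base vertex. On reading a letter, it writes the reduced path in the tree from the current vertex to the initial vertex of the corresponding edge, and then writes that edge. On reading $\#$, it writes the reduced path in the tree to the base vertex, and then writes $\#$. Thus $L_N$ is \ed.

We now substitute labels for the edges of $N$, one edge at a time. For an edge $E$ and $x\in Y^\pm$, there is a {\em continuing} table
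$$E\mapsto xE,\qquad \bar E\mapsto\bar E\bar x$$
and a {\em closing} table
$$E\mapsto x,\qquad \bar E\mapsto\bar x.$$
The continuing tables for $x_1,\dots,x_{m-1}$, followed by the closing table for $x_m$, replace every $E$ by $x_1\cdots x_m$ and every $\bar E$ by its inverse.

Let the control remember, for each edge, the first letter used, the most recent letter used, and whether more than one letter has been used. With this finite amount of information it can accept exactly the labelings, or exactly the labelings for which $\lambda_*$ is not surjective. Remark~\ref{r:basic}(2) completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{t:types}}\label{s:types}

Fix a type, and let $S\subset F^k$ be the set of tuples of this type. It is invariant. Let $r$ and $s$ be the prescribed ranks of $H$ and $\cl(H)$. If $r=0$ then $S$ has at most one element, so we assume that $r\ge1$.

For each $Y\subset X$ with $|Y|=s$, define $S_Y\subset F(Y)^k$ as follows.
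\begin{itemize}
\item If the type requires $H=\cl(H)$, we may assume that $r=s$, for otherwise $S$ is empty. Let $S_Y$ be the set of tuples that generate $F(Y)$. It is \ed\ by Corollary~\ref{c:generate}.
\item If the type requires $H\ne\cl(H)$, let $S_Y$ be the set of tuples that generate a proper subgroup of $F(Y)$ of rank $r$. These are the images of the generating $k$-tuples of $F_r$ under injective homomorphisms $F_r\to F(Y)$ that are not surjective. Thus $S_Y$ is \ed\ by Corollary~\ref{c:generate} and Proposition~\ref{p:push}.
\end{itemize}

Let $T_Y$ be the regular language of terminal strings in which the basis elements that occur, with either sign, are exactly those of $Y$. By Lemma~\ref{l:whitehead}, a tuple whose string lies in $T_Y$ satisfies $\cl(H)=F(Y)$. It therefore belongs to $S$ if and only if it belongs to $S_Y$. The same lemma shows that every terminal string in $\red(S)$ lies in some $T_Y$ with $|Y|=s$. Hence the set of terminal strings in $\red(S)$ is
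$$L_0=\bigcup_{|Y|=s}\big(\red(S_Y)\cap T_Y\big).$$
It is \ed\ by Lemma~\ref{l:transducer}, and so $S$ is \ed\ by Proposition~\ref{p:terminal suffices}.

Each of the sets (1)--(5) is a union of types, and hence so is its complement. For (1), recall that $k$ elements that generate a free group of rank $k$ form a basis of it. Thus a $k$-tuple extends to an ordered basis of $F$ exactly when $\rk(H)=k$ and $H=\cl(H)$. The other four cases are immediate. \qed

\section{Orbits of quadratic tuples}\label{s:quadratic}

The goal of this section is to prove Theorem~\ref{t:quadratic}. The following lemma removes all cancellation at bounded cost. It is in the spirit of the theory of Wicks forms; see \cite{culler}.

\begin{lemma}\label{l:wicks}
Suppose that $w$ is a quadratic tuple and that $\Phi\in\Aut(F)$. Then there are a core $X$-graph $\Gamma$ and a tuple $\gamma$ of closed paths in $\Gamma$ such that:
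\begin{enumerate}
\item $\pi_1(\Gamma)\to F$ is an isomorphism.
\item The labels of $\gamma$ are reduced and represent $\Phi(w)$.
\item Each edge of $\Gamma$ is crossed at most twice in total by the paths in $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the rose $R_X$ and the paths spelled by $w$. Subdivide each edge $x$ and relabel it by the reduced word for $\Phi(x)$. Items (1) and (3) hold and the labels of the paths represent $\Phi(w)$, but these labels need not be reduced.

If one of them is not reduced, the corresponding path has a subpath $\bar e_1e_2$ in which $e_1$ and $e_2$ have the same initial vertex and the same label. If $e_1=e_2$, delete this subpath. Otherwise fold $e_1$ with $e_2$ and then delete the image of the subpath. The fold preserves (1), because it is surjective on $\pi_1$ and the isomorphism to $F$ factors through it. The edge formed by the fold is crossed at most $2+2-2=2$ times, so (3) is also preserved.

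In both cases the elements represented by the labels are unchanged, and the total length of the paths decreases. After finitely many steps (2) holds. The paths are then reduced, and we pass to the core subgraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:quadratic}]
Let $w$ be a quadratic $k$-tuple, and use the folding control with $Y=X$ and $\rho=n$. Let $\mathcal P$ be the set of pairs $(N,\gamma)$ such that
\begin{itemize}
\item $N$ is a state of rank $n$,
\item $\gamma$ is a $k$-tuple of closed paths that crosses each edge of $N$ at most twice in total, and
\item some isomorphism $\pi_1(N)\to F$ takes $\gamma$ to $w$.
\end{itemize}
This set is finite, and it can be computed with Whitehead's algorithm \cite{whitehead2}. We claim that the reduced strings that represent elements of the orbit of $w$ are exactly those in
$$\bigcup_{(N,\gamma)\in\mathcal P}L(N,\gamma).$$

By Lemma~\ref{l:fold}(1), a string in $L(N,\gamma)$ represents the image of $\gamma$ under a surjection $\pi_1(N)\to F$. Both groups are free of rank $n$, so the surjection is an isomorphism and the image lies in the orbit of $w$.

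Conversely, given $\Phi\in\Aut(F)$, choose $\Gamma$ and $\gamma$ as in Lemma~\ref{l:wicks}. Then $(N(\Gamma),\gamma)\in\mathcal P$, and the reduced string of $\Phi(w)$ belongs to $L(N(\Gamma),\gamma)$ by Lemma~\ref{l:fold}(2). This proves the claim, and the theorem follows from Lemma~\ref{l:fold}(1).
\end{proof}

\begin{remark}\label{r:limit}
If two edges that are crossed $m_1$ and $m_2$ times are folded as in Lemma~\ref{l:wicks}, the new edge is crossed $m_1+m_2-2$ times. For a tuple that is not quadratic these numbers can grow, and the argument no longer produces a finite set $\mathcal P$.
\end{remark}

\section{Primitivity rank}\label{s:rank}

\begin{definition}[\cite{puder}]
The {\em primitivity rank} $\pi(w)$ of $w\in F$ is the smallest rank of a subgroup of $F$ that contains $w$ as a non-primitive element. If there is no such subgroup then $\pi(w)=\infty$.
\end{definition}

\begin{corollary}\label{c:primitivity rank}
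For each $r\ge1$, the set $\{w\in F\mid\pi(w)\le r\}$ is \ed.
\end{corollary}

\begin{proof}
This set is the union, over $1\le j\le r$, of the images of the non-primitive elements of $F_j$ under injective homomorphisms $F_j\to F$. (The trivial element, which has primitivity rank zero, is included because it is not primitive in $F_1$.) The non-primitive elements of $F_j$ form an invariant set, which is \ed\ by Theorem~\ref{t:types}. Now apply Proposition~\ref{p:push}.
\end{proof}

\section{A lower bound}\label{s:lower}

Recall that a subset of $\N^2$ is {\em semilinear} if it is a finite union of sets of the form $b+\N v_1+\dots+\N v_m$. The class of multiple context-free languages contains the context-free languages and is closed under intersection with regular languages. Moreover, the vectors that count the letters in the words of such a language form a semilinear set \cite{seki}.

\begin{prop}\label{p:lower}
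If $n\ge2$ then the language of reduced primitive words of $F_n$ is not multiple context-free.
\end{prop}

\begin{proof}
Choose distinct $x,y\in X$. Let $P\subset\N^2$ be the set of letter counts of the primitive words in $\{x,y\}^*$. It suffices to show that $P$ is not semilinear.

A primitive element of $F_n$ has primitive image in $\Z^n$, so each pair in $P$ is coprime. By the Euclidean algorithm, every coprime pair is the letter count of a word obtained from $x$ or $y$ by the automorphisms $x\mapsto xy$ and $y\mapsto yx$. Thus $P$ is the set of all coprime pairs.

Suppose that $v_1$ and $v_2$ are linearly independent, and let $\ell$ be a prime that does not divide $\det(v_1,v_2)$. Then $b+\N v_1+\N v_2$ contains a vector divisible by $\ell$, and so is not contained in $P$. If $P$ were semilinear it would therefore lie in finitely many lines. This is impossible, since for every $m\ge1$ the line $\{m\}\times\N$ contains infinitely many elements of $P$.
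\end{proof}

\begin{thebibliography}{SMFK91}

\bibitem[Asc24]{ascari} D.~Ascari, \emph{A fine property of Whitehead's algorithm}, Groups Geom. Dyn. \textbf{18} (2024).

\bibitem[Asv77]{asveld} P.~R.~J. Asveld, \emph{Controlled iteration grammars and full hyper-AFL's}, Information and Control \textbf{34} (1977), 248--269.

\bibitem[Ben69]{benois} M.~Benois, \emph{Parties rationnelles du groupe libre}, C. R. Acad. Sci. Paris S\'er. A \textbf{269} (1969), 1188--1190.

\bibitem[CDE16]{cde} L.~Ciobanu, V.~Diekert, and M.~Elder, \emph{Solution sets for equations over free groups are EDT0L languages}, Internat. J. Algebra Comput. \textbf{26} (2016), 843--886.

\bibitem[CEF18]{cef} L.~Ciobanu, M.~Elder, and M.~Ferov, \emph{Applications of L systems to group theory}, Internat. J. Algebra Comput. \textbf{28} (2018), 309--329.

\bibitem[CG10]{cg} A.~Clifford and R.~Z. Goldstein, \emph{Subgroups of free groups and primitive elements}, J. Group Theory \textbf{13} (2010), 601--611.

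\bibitem[Cul81]{culler} M.~Culler, \emph{Using surfaces to solve equations in free groups}, Topology \textbf{20} (1981), 133--145.

\bibitem[Dic14]{dicks} W.~Dicks, \emph{On free-group algorithms that sandwich a subgroup between free-product factors}, J. Group Theory \textbf{17} (2014), 13--28.

\bibitem[HS07]{hs} J.-Y. Ham and W.~T. Song, \emph{The minimum dilatation of pseudo-Anosov 5-braids}, Experiment. Math. \textbf{16} (2007), 167--179.

\bibitem[HW19]{hw} M.~Heusener and R.~Weidmann, \emph{A remark on Whitehead's cut-vertex lemma}, J. Group Theory \textbf{22} (2019), 15--21.

\bibitem[Pud14]{puder} D.~Puder, \emph{Primitive words, free factors and measure preservation}, Israel J. Math. \textbf{201} (2014), 25--73.

\bibitem[RS80]{rs} G.~Rozenberg and A.~Salomaa, \emph{The mathematical theory of L systems}, Academic Press, 1980.

\bibitem[SMFK91]{seki} H.~Seki, T.~Matsumura, M.~Fujii, and T.~Kasami, \emph{On multiple context-free grammars}, Theoret. Comput. Sci. \textbf{88} (1991), 191--229.

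\bibitem[Sta83]{stallings} J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\bibitem[SW10]{sw} P.~V. Silva and P.~Weil, \emph{Automorphic orbits in free groups: words versus subgroups}, Internat. J. Algebra Comput. \textbf{20} (2010), 561--590.

\bibitem[Whi36a]{whitehead} J.~H.~C. Whitehead, \emph{On certain sets of elements in a free group}, Proc. London Math. Soc. (2) \textbf{41} (1936), 48--56.

\bibitem[Whi36b]{whitehead2} J.~H.~C. Whitehead, \emph{On equivalent sets of elements in a free group}, Ann. of Math. (2) \textbf{37} (1936), 782--800.

\end{thebibliography}

\end{document}
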